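\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\pd}{\mathrm{p.d.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Projective dimensions in the category $\cO$\\ via homological duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk proved, first in type $A$ and later in general, that Lusztig's
$\mathbf{a}$-function gives the projective dimensions of the indecomposable
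tilting and injective modules in the principal block of the category $\cO$.
This paper contains a short proof, valid in all types, which needs neither
graded lifts nor Koszul duality. In the first part both dimensions are
expressed through the Gelfand-Kirillov dimension, using only textbook facts
about $\cO$ and about polynomial rings. In the second part the
Kazhdan-Lusztig theorem converts the answer into the $\mathbf{a}$-function.
\end{abstract}

\section{Introduction}\label{s1}

Every module in the Bernstein-Gelfand-Gelfand category $\cO$, \cite{BGG}, of
a semi-simple complex Lie algebra $\mathfrak{g}$ has a finite projective
resolution. For simple, Verma and dual Verma modules in the principal block
$\cO_0$, the projective dimension can be read off from the length function
of the Weyl group $W$. For the indecomposable tilting modules $T(w)$ and
injective modules $I(w)$ one needs Lusztig's $\mathbf{a}$-function instead:
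\begin{equation}\label{eq0}
\pd(T(w))=\mathbf{a}(w),\qquad \pd(I(w))=2\mathbf{a}(w_0w).
\end{equation}

Mazorchuk conjectured \eqref{eq0}, and proved it for $\mathfrak{sl}_n$, in
\cite[Section~3.3]{Ma1}. He showed with the help of twisting functors that
both dimensions are constant on two-sided cells. He then evaluated them at one
element of each cell, using parabolic-singular Koszul duality and known Loewy
lengths of modules in parabolic categories. His proof for arbitrary
$\mathfrak{g}$ in \cite{Ma2} represents all translated simple modules by
linear complexes of tilting modules. It relies on the Koszul-Ringel
self-duality of $\cO_0$ and on the Koszul duality between translation and
Zuckerman functors, and it treats injective modules by a separate argument.
The formulae were extended to singular and parabolic blocks in \cite{CM}.

The proof of \eqref{eq0} given here uses none of these tools.
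Section~\ref{s2} fixes the notation. In Section~\ref{s3} we observe that
extensions from tilting modules to a simple module $L$ are counted by the
composition factors of $\Ext^*_U(L,U)$, where $U=U(\mathfrak{g})$. The two
standard estimates for $\Ext$ over a polynomial ring then bound the degree of
such an extension from both sides (Proposition~\ref{p3}). Applying this twice
gives a chain of inequalities for injective modules, and the chain collapses
because $I(w)$ has the same character as the projective module $P(w)$. This
determines both projective dimensions at once, in every block
(Theorem~\ref{t4}). Kazhdan-Lusztig theory enters only in Section~\ref{s4},
where the answer is rewritten as \eqref{eq0}, see Theorem~\ref{t7}.

The ingredients are known. That the Ext-dual of a Verma module is a Verma
module can be found in \cite{Ke}. The interpretation of homological duality
as a Ringel duality is in \cite[Section~4]{GGOR} and, for $\cO$ itself, in
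\cite[Section~3]{Lo2}. Its behaviour with respect to the dimension of support
underlies the perverse equivalences of \cite{Lo1,Lo2}, see also \cite{BFO};
these papers are the closest in method. Resolutions are glued as in our
Theorem~\ref{t4} in the proof of \cite[Theorem~3]{KMM2}, where \eqref{eq0} is
an input. The reduction to the simple Verma module in Section~\ref{s4} follows
\cite{Ma2} and \cite[Lemma~4.2]{KMM1}. Finally, the relation between
$\mathbf{a}$ and the Gelfand-Kirillov dimension (Proposition~\ref{p6}) goes
back to Joseph and Lusztig, see \cite{BX} and the references there; we prove it
rather than quote it. The contribution of this paper is the short route from
these ideas to \eqref{eq0}.

\section{Notation and preliminaries}\label{s2}

Fix a triangular decomposition
$\mathfrak{g}=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$, and put
$\mathfrak{b}=\mathfrak{h}\oplus\mathfrak{n}_+$ and $d=\dim\mathfrak{b}$.
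Let $\rho$ be the half-sum of the positive roots. For
$\lambda\in\mathfrak{h}^*$ set
\begin{displaymath}
\lambda'=-\lambda-2\rho.
\end{displaymath}
This involution reverses the usual order on weights. We write $L(\lambda)$,
$\Delta(\lambda)$ and $T(\lambda)$ for the simple, the Verma and the
indecomposable tilting module of highest weight $\lambda$, and $P(\lambda)$
and $I(\lambda)$ for the projective cover and the injective envelope of
$L(\lambda)$ in $\cO$. Projective dimension in $\cO$ is denoted by $\pd$ For
$w\in W$ we abbreviate $L(w\rho-\rho)$ to $L(w)$, and similarly for the other
modules. The length function of $W$ is $l$, and the longest element is $w_0$.

We will use the following basic facts, see \cite[Chapters~3, 4 and 11]{Hu}.
\begin{enumerate}[(O1)]
\item $P(\lambda)$ has a Verma flag in which $\Delta(\lambda)$ occurs once
and all other subquotients are of the form $\Delta(\mu)$, $\mu>\lambda$. In
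particular, the characters of the $P(\lambda)$ are linearly independent.
\item $P(\lambda)$ is a direct summand of $V\otimes\Delta(\nu)$ for some
finite-dimensional $\mathfrak{g}$-module $V$ and some dominant $\nu$.
Here dominant means that $\nu'$ is antidominant, that is, $\Delta(\nu')$ is
simple.
\item Simple Verma modules are tilting. The class of tilting modules is
closed under direct summands and under tensoring with finite-dimensional
modules, and its indecomposable members are the $T(\lambda)$.
\item The usual duality $\star$ on $\cO$ preserves characters, fixes
$L(\lambda)$ and $T(\lambda)$, and sends $P(\lambda)$ to $I(\lambda)$.
\end{enumerate}

Let $M$ be a finitely generated $U$-module. Its Gelfand-Kirillov dimension
$\GK M$ is the dimension of the support of $\gr M$ over the polynomial ring
$S=\gr U$, for any good filtration on $M$. Put
\begin{displaymath}
c(M)=\dim\mathfrak{n}_--\GK M,\qquad c(\lambda)=c(L(\lambda)),
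\end{displaymath}
with $c(M)=\infty$ if $M=0$. The number $c(M)$ cannot decrease when $M$ is
replaced by a subquotient or tensored with a finite-dimensional module. It is
zero for Verma modules, and hence non-negative on $\cO$.

\section{Projective dimensions and Gelfand-Kirillov dimension}\label{s3}

\subsection{Homological duality}\label{s3.1}

For a finitely generated $U$-module $M$ and $i\in\mathbb{Z}$ set
\begin{displaymath}
\E^iM=\Ext_U^{d+i}(M,U),\qquad \D M=\E^0M.
\end{displaymath}
These extensions are taken in the category of all $U$-modules. They are
finitely generated right $U$-modules, which we turn into left modules by the
antiautomorphism $\sigma$ of $U$ equal to $-1$ on $\mathfrak{g}$. We begin with
two known lemmas and recall their proofs.

\begin{lemma}\label{l1}
We have $\E^iM=0$ for $i<c(M)$, and $c(\E^iM)\geq i$ for all $i$.
\end{lemma}

\begin{proof}
Lift a graded free resolution of $\gr M$ to a filtered free resolution of $M$
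and apply $\Hom_U(-,U)$. This gives $\Ext^j_U(M,U)$ a good filtration whose
associated graded module is a subquotient of $X^j=\Ext^j_S(\gr M,S)$, see
\cite[Appendix~D]{HTT}. Since $S$ is Cohen-Macaulay, $X^j=0$ whenever $j$ is
less than the codimension of the support of $\gr M$, which is $d+c(M)$.
Since the localization of $S$ at a prime of height $h$ has global dimension
$h$, the support of $X^j$ has codimension at least $j$. Now take $j=d+i$.
\end{proof}

\begin{lemma}\label{l2}
\begin{enumerate}[(a)]
\item\label{l2.1} If $M\in\cO$ has a Verma flag, then $\E^iM=0$ for
$i\neq0$, and $\D\D M\cong M$ naturally in $M$.
\item\label{l2.2} $\D P(\lambda)\cong T(\lambda')$ and
$\D T(\lambda')\cong P(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite-dimensional $\mathfrak{b}$-module $V$ put
$\Ind V=U\otimes_{U(\mathfrak{b})}V$. Inducing the Chevalley-Eilenberg
resolution of $V$, we get a resolution of $\Ind V$ of length $d$ by free
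$U$-modules of finite rank. By the horseshoe lemma, every $M$ with a Verma
flag has such a resolution too. Hence $\E^iM=0$ for $i>0$, while $\E^iM=0$ for
$i<0$ by Lemma~\ref{l1}. Thus $\Hom_U(-,U)$ turns this resolution into a free
resolution of $\D M$. Dualizing again returns the original resolution, which
proves \eqref{l2.1}.

Next, $\Ext^d_U(\Ind V,U)=H^d(\mathfrak{b},V^*\otimes U)$. This top cohomology
is the space of $\mathfrak{b}$-coinvariants of
$(\Lambda^d\mathfrak{b}^*\otimes V^*)\otimes U$, and
$\Lambda^d\mathfrak{b}^*\cong\mathbb{C}_{-2\rho}$. Therefore
$f\otimes u\mapsto\sigma(u)\otimes f$ induces an isomorphism
$\D\Ind V\cong\Ind(\mathbb{C}_{-2\rho}\otimes V^*)$. By the tensor identity,
for a finite-dimensional $\mathfrak{g}$-module $V$ and any weight $\nu$ we get
\begin{equation}\label{eq1}
\D(V\otimes\Delta(\nu))\cong V^*\otimes\Delta(\nu').
\end{equation}
By (O2) and (O3), it follows that $\D P(\lambda)$ is tilting. It is
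indecomposable by \eqref{l2.1}. Also by \eqref{l2.1}, $\D$ is exact on modules
with Verma flags. So (O1) and \eqref{eq1} with $V=\mathbb{C}$ show that
$\D P(\lambda)$ is filtered by $\Delta(\lambda')$ and some $\Delta(\mu')$ with
$\mu'<\lambda'$. Hence $\D P(\lambda)\cong T(\lambda')$. Applying $\D$ gives
the other isomorphism.
\end{proof}

On $\cO$ the functors $\E^i$ vanish for $i<0$, and on projective objects of
$\cO$ they also vanish for $i>0$. They are therefore the derived functors of
$\D|_{\cO}$. In other words, if $Q_\bullet$ is a projective resolution of $M$
in $\cO$, then
\begin{equation}\label{eq2}
\E^iM\cong H^i(\D Q_\bullet).
\end{equation}
In particular, $\E^iM\in\cO$ by Lemma~\ref{l2}\eqref{l2.2}.

\subsection{Tilting and injective modules}\label{s3.2}

\begin{proposition}\label{p3}
If $\Ext^i_{\cO}(T(\lambda'),L(\mu))\neq0$, then $c(\mu)\leq i\leq c(\lambda)$.
\end{proposition}

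\begin{proof}
Let $Q_\bullet$ be a projective resolution of $L(\mu)$ in $\cO$. By
Lemma~\ref{l2}, $\D$ is an involutive anti-equivalence of the additive
category generated by the projective and the tilting modules. It thus gives
an isomorphism of complexes
\begin{displaymath}
\Hom_{\cO}(P(\lambda),\D Q_\bullet)\cong\Hom_{\cO}(Q_\bullet,T(\lambda')).
\end{displaymath}
Taking cohomology, and using \eqref{eq2} and then $\star$, we obtain
\begin{displaymath}
[\E^iL(\mu):L(\lambda)]=\dim\Ext^i_{\cO}(L(\mu),T(\lambda'))
=\dim\Ext^i_{\cO}(T(\lambda'),L(\mu)).
\end{displaymath}
If this number is non-zero, Lemma~\ref{l1} gives $i\geq c(\mu)$ and
$c(\lambda)\geq c(\E^iL(\mu))\geq i$.
\end{proof}

\begin{theorem}\label{t4}
For every $\lambda\in\mathfrak{h}^*$ we have
\begin{displaymath}
\pd(T(\lambda'))=c(\lambda)\quad\text{and}\quad\pd(I(\lambda))=2c(\lambda).
\end{displaymath}
Moreover, $\Ext^{c(\lambda)}_{\cO}(T,L(\lambda))\neq0$ for some indecomposable
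tilting module $T$.
\end{theorem}

\begin{proof}
Let $Q_\bullet$ be the minimal projective resolution of $T(\lambda')$, so that
$P(\mu)$ is a summand of $Q_p$ if and only if
$\Ext^p_{\cO}(T(\lambda'),L(\mu))\neq0$. By Proposition~\ref{p3} its length is
at most $c(\lambda)$.

By \eqref{eq2} and Lemma~\ref{l2}, $\D Q_\bullet$ is a coresolution of
$P(\lambda)$. Hence $(\D Q_\bullet)^\star$ is a resolution of $I(\lambda)$,
whose terms arise from those of $Q_\bullet$ by replacing each $P(\mu)$ with
$T(\mu')$. Suppose that $\Ext^i_{\cO}(I(\lambda),L(\nu))\neq0$. Dimension
shifting along this resolution gives a weight $\mu$ and a decomposition
$i=p+q$ such that
\begin{equation}\label{eq3}
\Ext^p_{\cO}(T(\lambda'),L(\mu))\neq0\quad\text{and}\quad
\Ext^q_{\cO}(T(\mu'),L(\nu))\neq0.
\end{equation}
Applying Proposition~\ref{p3} to both spaces, we get
\begin{equation}\label{eq4}
c(\nu)\leq q\leq c(\mu)\leq p\leq c(\lambda).
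\end{equation}
In particular, $\pd(I(\lambda))\leq2c(\lambda)$.

The modules $I(\lambda)$ and $P(\lambda)$ have the same character. By the
linear independence in (O1), $P(\lambda)$ must therefore occur in the finite
minimal projective resolution of $I(\lambda)$. So, for some $i$, the above
applies with $\nu=\lambda$. Then \eqref{eq4} forces $p=q=c(\lambda)$, and
$i=2c(\lambda)$. This proves the formula for $I(\lambda)$, and \eqref{eq3}
gives the two remaining claims.
\end{proof}

\begin{remark}\label{r5}
By \eqref{eq4}, a summand $P(\nu)$ in position $i$ of the minimal projective
resolution of $I(\lambda)$ has injective dimension $2c(\nu)\leq i$. So the
same argument reproves that all blocks of $\cO$ are Auslander regular, a
result of \cite{KMM2}.
\end{remark}

\section{The principal block and Lusztig's $\mathbf{a}$-function}\label{s4}

\subsection{Kazhdan-Lusztig combinatorics}\label{s4.1}

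Let $P_{x,y}$ be the Kazhdan-Lusztig polynomials and $\leq_R$ the right
preorder on $W$, see \cite{KL}, normalized so that the identity $e$ is
minimal. For $z\in W$ put $m(z)=l(z)-2\deg P_{e,z}$. By \cite{Lu1,Lu2} (see
also properties P1, P4 and P13 in \cite[Chapters~14 and 15]{Lu3}), the function
$\mathbf{a}$ is weakly increasing along $\leq_R$, and
$\mathbf{a}(z)\leq m(z)$ for all $z$, with equality for one element of each
right cell, its distinguished involution. Hence
\begin{equation}\label{eq5}
\mathbf{a}(w)=\min\{m(z):z\geq_R w\}.
\end{equation}

We use the Kazhdan-Lusztig theorem, \cite{BB,BK}, through two standard
consequences.
\begin{enumerate}[(K1)]
\item The least $i$ such that $\Ext^i_{\cO}(\Delta(w_0),L(zw_0))\neq0$ is
$m(z)$.
\item $L(zw_0)$ is a subquotient of $V\otimes L(ww_0)$ for some
finite-dimensional $\mathfrak{g}$-module $V$ if and only if $z\geq_R w$.
\end{enumerate}
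Indeed, (K1) is read off from Vogan's form of the theorem (\cite{Vo},
\cite[Sections~8.10 and 8.11]{Hu}), which gives
\begin{displaymath}
\sum_i v^i\dim\Ext^i_{\cO}(\Delta(w_0),L(zw_0))=v^{l(z)}P_{e,z}(v^{-2}).
\end{displaymath}
As for (K2), by adjunction $[V\otimes L(x):L(y)]$ is the multiplicity of
$P(x)$ as a summand of $V^*\otimes P(y)$. The classes of the $P(y)$ form the
Kazhdan-Lusztig basis of $\mathbb{Z}[W]$, and the indecomposable projective
functors of \cite[Theorem~3.3]{BG} act as right multiplication by the elements
of this basis. So the multiplicity is non-zero for some $V$ exactly when
$y\leq_R x$. It remains to recall that multiplication by $w_0$ reverses
$\leq_R$, see \cite[Section~6.2]{BjB}.

The case $y=e$ shows that every $P(x)$ is a summand of some
$V^*\otimes\Delta(e)$. By Lemma~\ref{l2}\eqref{l2.2} and \eqref{eq1}, every
indecomposable tilting module in $\cO_0$ is then a summand of some
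$V\otimes\Delta(w_0)$.

\subsection{The main theorem}\label{s4.2}

\begin{proposition}\label{p6}
For $w\in W$ we have $c(L(ww_0))=\mathbf{a}(w)$.
\end{proposition}

\begin{proof}
Put $n=c(L(ww_0))$. If $z\geq_R w$, then $n\leq c(L(zw_0))$ by (K2). Since
$\Delta(w_0)=T(w_0)$, Proposition~\ref{p3} and (K1) give
$c(L(zw_0))\leq m(z)$. Thus $n\leq\mathbf{a}(w)$ by \eqref{eq5}.

By Theorem~\ref{t4}, $\Ext^n_{\cO}(T,L(ww_0))\neq0$ for some indecomposable
tilting module $T$. It lies in $\cO_0$, and so it is a summand of some
$V\otimes\Delta(w_0)$. By adjunction,
$\Ext^n_{\cO}(\Delta(w_0),V^*\otimes L(ww_0))\neq0$. Hence
$\Ext^n_{\cO}(\Delta(w_0),L(zw_0))\neq0$ for some composition factor $L(zw_0)$
of $V^*\otimes L(ww_0)$. Then $z\geq_R w$ by (K2) and $m(z)\leq n$ by (K1),
so that $\mathbf{a}(w)\leq n$ by \eqref{eq5}.
\end{proof}

\begin{theorem}[Mazorchuk]\label{t7}
For every semi-simple complex Lie algebra $\mathfrak{g}$ and every $w\in W$
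we have
\begin{enumerate}[(a)]
\item $\pd(T(w))=\mathbf{a}(w)$;
\item $\pd(I(w))=2\mathbf{a}(w_0w)$.
\end{enumerate}
In particular, both dimensions are constant on two-sided cells.
\end{theorem}

\begin{proof}
Since $w_0\rho=-\rho$, we have $(ww_0\rho-\rho)'=w\rho-\rho$. Therefore
Theorem~\ref{t4} and Proposition~\ref{p6} give
\begin{displaymath}
\pd(T(w))=c(L(ww_0))=\mathbf{a}(w),\qquad
\pd(I(w))=2c(L(w))=2\mathbf{a}(ww_0).
\end{displaymath}
Conjugation by $w_0$ is an automorphism of the Coxeter system, so
$\mathbf{a}(ww_0)=\mathbf{a}(w_0w)$. The last claim holds because $\mathbf{a}$
is constant on two-sided cells and multiplication by $w_0$ permutes them.
\end{proof}

\end{document}
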